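\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lo}{\underline{p}}
\newcommand{\hi}{\overline{p}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title{Asymptotics to all orders in $mA+nB\rightarrow C$ reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two initially separated substances diffuse on the line and react according to $mA+nB\to C$. We prove that their densities have a large time expansion to all orders, uniformly in space. This holds for all integers $m,n\ge1$, all positive diffusion constants and bulk densities, and nonnegative initial conditions of any size that approach their limits rapidly. In the symmetric case we show that the four--term asymptotics of van Baalen, Schenkel and Wittwer is valid globally and for every $n\ge2$, and we find the exact order of its remainder.
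\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $m,n\ge1$ be integers and let $D_a,D_b,k>0$. The subject of this paper is the system
\begin{equation}
a_t=D_aa_{xx}-R(a,b),\qquad b_t=D_bb_{xx}-R(a,b),\qquad R(a,b)=ka^mb^n, \label{sys}
\end{equation}
for $x\in\R$ and $t\ge\tau\ge0$. Different rate constants in the two equations can be removed by rescaling $b$. The initial conditions $a_0,b_0$ are bounded and nonnegative, and for some $a_\infty,b_\infty>0$ they satisfy
\begin{equation}
|a_0-a_\infty1_{x<0}|+|b_0-b_\infty1_{x>0}|=O(|x|^{-M})\quad\text{for every }M. \label{data}
\end{equation}
By standard parabolic theory the solution is global, bounded and nonnegative. Its derivatives are bounded for $t\ge\tau+1$, and (\ref{data}) persists on bounded time intervals.

The scaling of the reaction front $R$ was predicted by G\'alfi and R\'acz \cite{GR}. Formal treatments of general orders, of unequal diffusion constants and of corrections to scaling can be found in \cite{CKD,Ma}, \cite{Ko} and \cite{Tr}, respectively. Crooks and Hilhorst \cite{CH} proved, for a class of systems containing (\ref{sys}), convergence in an averaged sense to a segregated self--similar profile.

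Finer rigorous results concern the \emph{symmetric case}
\begin{equation}
m=n,\qquad D_a=D_b=a_\infty=b_\infty=1,\qquad k=4^n/2. \label{sym}
\end{equation}
There $u=a-b$ solves the heat equation, and $v=a+b$ solves $v_t=v_{xx}-(v^2-u^2)^n$. Schenkel, Wittwer and Stubbe \cite{SWS} treated $n=1$. The work closest to ours is that of van Baalen, Schenkel and Wittwer \cite{BSW}. For $n\ge4$ they constructed the function $v_\infty$ in (\ref{vinf}) below. They proved that $|v-v_\infty|\le Ct^{-4/(2n+1)}$, provided $u$ is self--similar and $v$ is close to $v_\infty$ at a large initial time. Their theorem does not cover step initial conditions, the orders $n=2,3$, moving fronts, or $D_a\ne D_b$. We cover these cases and continue the expansion to all orders.

Some notation is needed. We set
\[
\gamma=\frac1{m+n+1},\quad \ell=t^{-\gamma},\quad s=\log t,\quad \xi=\frac{x}{\sqrt t},\quad y=\xi-\xi_0,\quad z=\frac y\ell ,
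\]
so that $y$ is the diffusive and $z$ the reactive variable. Let $D=D_a$ for $y<0$ and $D=D_b$ for $y>0$. The segregated profile $S(y)$ is given by
\begin{equation}
S(0)=0,\qquad DS'=-J\exp\Big(-\frac{\xi^2-\xi_0^2}{4D}\Big). \label{S}
\end{equation}
The constants $\xi_0\in\R$ and $J>0$ are fixed by $S(-\infty)=a_\infty$ and $S(\infty)=-b_\infty$. This is possible in exactly one way, because $|S(-\infty)/S(\infty)|$ increases from $0$ to $\infty$ with $\xi_0$.

On $y>0$ we call $a$ the \emph{minority} and $b$ the \emph{majority} component, and we put
\[
\varepsilon=\frac1{m-1},\qquad\delta=\frac{n+2}{m-1},\qquad\text{so that}\quad t^{-\varepsilon}=\ell^{\delta+1}.
\]
For $m=1$ both numbers are $\infty$, and terms containing $t^{-\varepsilon}$ are omitted. Reflecting $x$ and exchanging the substances gives a problem of the same form. \emph{Every definition or statement for $y>0$ is understood to include its mirror image for $y<0$.} Superscripts $\pm$ distinguish the sides when necessary.

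A function of $r>0$ \emph{has an expansion} at $0$ or $\infty$ if it has an asymptotic series $\sum c_{p,j}r^p(\log r)^j$ there which may be differentiated any number of times. Here $p$ is real, $j\ge0$ is an integer, and only finitely many terms are larger than any given power of $r$.

\begin{definition}
An \emph{inner profile} is a smooth function $F(z)$ on $\R$ with expansions at $\pm\infty$. An \emph{outer profile} is a smooth function $G(y)$ on $\R\setminus\{0\}$ with expansions at $0^\pm$, all of whose derivatives (including $G$) decrease rapidly at $\pm\infty$. We denote by $\cA$ the set of finite sums of monomials
\[
\ell^{p}s^{j}\,G(y)F(z),
\]
where in each monomial $G$ is smooth at $0$ or $F$ vanishes near $0$.
\end{definition}

Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$. Put $\Theta=(a_\infty\omega(-y),b_\infty\omega(y))$.

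\begin{theorem}\label{main}
Let $(a,b)$ solve (\ref{sys}), (\ref{data}). For every $N$ there is $U\in\Theta+\cA^2$ such that, for large $t$,
\begin{equation}
\sup_{x\in\R}|(a,b)-U|\le C\,t^{-N}. \label{bound}
\end{equation}
In particular, $(a,b)$ has complete expansions in powers of $t$ and $\log t$ at fixed $z$ and at fixed $y\neq0$. Their leading terms are $\ell\eta(z)$ and, for $y>0$, $(t^{-\varepsilon}\mu(y),|S(y)|)$, with $\eta$ and $\mu$ as in Section \ref{sprof}.

The terms $t^{-\sigma}s^j$ with $\sigma<1/2$ do not depend on the initial conditions. These enter $U$ only through finitely many real constants: one for a translation, and at most one for each eigenvalue of the Sturm--Liouville operators $H^0,H^\pm$ of Section \ref{slin}.
\end{theorem}

In the symmetric case $\xi_0=0$ and $S=-\mu_1$, where $\mu_1(y)=\mathrm{erf}(y/2)$. The function of \cite{BSW} is
\begin{equation}
v_\infty=\mu_1(|y|)+t^{-\varepsilon}\mu_2(|y|)+t^{-\gamma}\varphi_1(|z|)+t^{-3\gamma}\varphi_2(|z|). \label{vinf}
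\end{equation}
We define $\mu_2,\varphi_1,\varphi_2$ for all $n\ge2$ in Section \ref{ssym}. For $n\geq4$ they agree with those of \cite{BSW}.

\begin{theorem}\label{sharp}
Assume (\ref{sym}) with $n\ge2$, and let
\[
\sigma_n=\min\{5\gamma,2\varepsilon\}=\begin{cases}5/(2n+1),&2\le n\le7,\\ 2/(n-1),&n\ge7.\end{cases}
\]
\begin{enumerate}
\item[(a)] Assume (\ref{data}), and choose the origin so that $\int(a_0-b_0+\mathrm{sgn}\,x)\,dx=0$. Then there are $c,C>0$ such that, for large $t$,
\[
c\,t^{-\sigma_n}\le\sup_x|v-v_\infty|\le C\,t^{-\sigma_n}.
\]
\item[(b)] If the left side of (\ref{data}) is merely integrable, then $|v-v_\infty|\le Ct^{-\min\{\sigma_n,1/2\}}$ for large $t$. For $n\ge5$ both bounds in (a) remain true.
\item[(c)] Let $v,\tilde v$ come from two different initial conditions satisfying (\ref{data}), with the same $u$ and with $v\ge\tilde v$. Then $t^{\theta_1}\sup_x(v-\tilde v)$ has a finite positive limit, where $\theta_1>1$ is the lowest eigenvalue of $H^+$.
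\end{enumerate}
\end{theorem}

\begin{remark}
For $n\ge4$ we have $\min\{\sigma_n,1/2\}>4\gamma$, so (b) already improves the rate of \cite{BSW}. Part (a) includes the step initial condition, whose convergence to $v_\infty$ was expected in \cite{BSW}. Part (c) shows that an eigenvalue of $H^+$ really occurs as an exponent. Unlike \cite{BSW}, we do not allow slightly negative densities.
\end{remark}

Section 2 outlines the method. Section 3 constructs the expansion, and Section 4 states its consequences for the front. Sections 5 and 6 compare the expansion with the solution. The Appendix contains the proofs concerning $\eta$, $\mu$ and the linear operators.

\section{Strategy of the Proof}

In the variables $(y,s)$, the system for $U=(a,b)$ reads $E(U)=0$, where
\[
E(U)=(L_aa+tR(U),\,L_bb+tR(U)),\qquad L_{a,b}=\partial_s-\tfrac\xi2\partial_y-D_{a,b}\partial_y^2 .
\]
We first construct $U\in\Theta+\cA^2$ with $E(U)=O(t^{-N})$, by solving linear problems alternately on the two scales. The difference $\psi$ between the solution and $U$ is then $O(t^{-1/2})$ in an integral norm.

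The main step is an induction on the decay rate. If $\psi$ is of order $t^{-\sigma}$, an $L^p$ bound with $p>2$ shows that a thin strip around the front contributes less than this. Outside the strip the linearized system is triangular. Therefore $\psi$ is a sum of eigenmodes, up to an error that is smaller by a fixed power of $t$. We build these modes into $U$ and repeat.

The construction of $U$ is a form of matched asymptotics \cite{Il}, with bookkeeping in the spirit of polyhomogeneous expansions \cite{Me}. Products $G(y)F(z)$ are used in \cite{BSW} to estimate the residual. Related expansions have been justified for a stationary reaction layer \cite{KS} and for Fisher--KPP fronts \cite{Gr}. The $L^p$ bound adapts the improved duality estimate of \cite{CDF}. The passage from Gaussian to polynomial weights uses the splitting idea of \cite{GMM}; see also \cite{GW}.

Throughout, $t$ is large, $\jy=1+|y|$, and $O_*(\cdot)$ means $O(\cdot)$ up to a power of the logarithm of the variable. We use the cutoffs $\chi^\pm=\omega(\pm z)$ and $\zeta=1-\omega(y)-\omega(-y)$. For a function $f(y,s)$ defined for $y$ in an interval $I$, we write
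\[
f\prec\sigma\quad\text{if}\quad\|\jy^Mf\|_{L^2(I\times[s,s+1])}=O(e^{-\sigma's})\ \text{ for all $M$ and all }\sigma'<\sigma .
\]
For a pair $\psi=(\alpha,\beta)$, the minority part $\psi^\flat$ is $\alpha$ on $y>0$ and $\beta$ on $y<0$.

\section{Asymptotic Expansion}

\subsection{Functions of two scales}

The set $\cA$ is an algebra. It is stable under $\partial_s$, $\partial_y$, and multiplication by $y$, $t$ and the components of $\Theta$. Expanding $G(\ell z)$ or $F(y/\ell)$ in each monomial of $f\in\cA$ gives the \emph{inner} and \emph{outer expansions}
\[
f\sim\sum\ell^ps^jF_{p,j}(z),\qquad f\sim\sum\ell^qs^jG_{q,j}(y).
\]
They hold uniformly for bounded $z$ and for $|y|\ge c>0$, respectively, and their coefficients are inner and outer profiles. Both may be multiplied and differentiated termwise. Expanding the $F_{p,j}$ at $\pm\infty$ or the $G_{q,j}$ at $0^\pm$ produces the same double series, since this is so for monomials. We call this property \emph{matching}.

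We say that $f$ has \emph{inner order} $A$ if only $p\ge A$ occur. It has \emph{outer orders} $B^\pm$ if only $q\ge B^\pm$ occur on $\pm y>0$. We then write $f\in\cA(A;B^-,B^+)$. Order $\infty$ means every finite order. By matching,
\begin{equation}
F_{p,j}=O_*(|z|^{p-B^\pm})\ \text{ at }\pm\infty,\qquad G_{q,j}=O_*(|y|^{A-q})\ \text{ at }0. \label{match}
\end{equation}

\begin{lemma}\label{size}
Let $f\in\cA(A;B^-,B^+)$ and $r=\ell+|y|$. Then, for some $K$ and all $M$,
\[
|f|\le C_Ms^Kr^A(\ell/r)^{B^\pm}\jy^{-M}\qquad\text{for }\pm y\ge0 .
\]
\end{lemma}

\begin{proof}
In each monomial $\ell^ps^jGF$, subtract from $G$ the terms of its expansion with exponent below $A-p$, multiplied by $\zeta$. The subtracted pieces add up to $\zeta$ times the part of the inner expansion below order $A$, which is zero. Next subtract from $F$ the terms with exponent above $p-B^\pm$, multiplied by $\chi^\pm$. These add up to $\chi^\pm$ times the part of the outer expansion below order $B^\pm$, which is zero too. So we may assume that $G=O_*(|y|^{A-p})$ and $F=O_*(|z|^{p-B^\pm})$ in each monomial. Such a monomial obeys the bound.
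\end{proof}

We shall use the Frobenius method in the following form.

\begin{lemma}\label{frob}
Let $c\ge0$. Suppose that $A_1,A_2,g$ have expansions at $r=0$ (or at $r=\infty$), that $A_1,A_2\to0$, and that $g=O_*(r^q)$. Then
\[
r^2f''+A_1rf'-(c+A_2)f=g
\]
has a local solution $f=O_*(r^q)$ with an expansion. For each root of $p(p-1)=c$, the homogeneous equation has a solution $r^p(1+o(1))$ with an expansion.
\end{lemma}

\begin{proof}
The operator $r^2\partial_r^2-c$ maps the span of the $r^p(\log r)^j$, $j\ge0$, onto itself. Hence the equation can be solved to any finite order. A sufficiently small remainder is removed by iterating the variation of constants formula, integrated from the singular point. The resulting correction is unique, so the solution does not depend on the truncation. Derivatives are controlled by the equation.
\end{proof}

\subsection{Equations for $\eta$ and $\mu$}\label{sprof}

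For $m\ge2$ define $\lambda>0$ by $k\lambda^{m-1}(J/D_b)^n=D_a\delta(\delta+1)$. The next two propositions are proved in the Appendix.

\begin{proposition}\label{peta}
There is a unique positive pair $\eta=(\eta_a,\eta_b)$ with
\[
D_a\eta_a''=D_b\eta_b''=R(\eta),\qquad D_a\eta_a-D_b\eta_b=-Jz,\qquad\eta_a(\infty)=\eta_b(-\infty)=0 .
\]
Its components are inner profiles. At $+\infty$ we have $\eta_a=\lambda z^{-\delta}(1+o(1))$ if $m\ge2$, and $\eta_a$ decreases rapidly if $m=1$.
\end{proposition}

\begin{proposition}\label{pmu}
Let $m\ge2$. There is an outer profile $\mu$ on $y>0$ such that
\[
D_a\mu''+\tfrac\xi2\mu'+\varepsilon\mu=k|S|^n\mu^m,\qquad 0<\mu\le Cy^{-\delta}e^{-\xi^2/(6D_a)},
\]
and $\mu=\lambda y^{-\delta}(1+cy+o(y))$ at $0$, for some $c\in\R$.
\end{proposition}

With $R_a,R_b$ the partial derivatives of $R$, we put
\[
Q=R_a(\eta)/D_a+R_b(\eta)/D_b>0,\qquad V=mk|S|^n\mu^{m-1}.
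\]
Let $m\ge2$. Then $z^2Q$ at $+\infty$ and $y^2V/D_a$ at $0$ both tend to $m\delta(\delta+1)>3$. The roots of $p(p-1)=m\delta(\delta+1)$ satisfy $\lo<-\delta$ and $\hi>2$. For $m=1$ we have $Q\ge cz^n$ at $+\infty$, and $V$ is not used.

\subsection{Linear equations on the diffusive scale}\label{slin}

Consider $H=-\partial_yD\partial_y-\frac\xi2\partial_y+W$ on an interval $I$, in two situations.
\begin{itemize}
\item $I=\R$ and $W=1/2$. This operator is called $H^0$. Here we put $\bar y=1$.
\item $I=(0,\infty)$ with a Dirichlet condition. The potential $W\ge0$ is continuous and bounded at infinity, and $3D\le y^2W\le C$ near $0$. Here we put $\bar y=\min\{y,1\}$. For $m\geq2$, the choice $W=V$ defines $H^+$.
\end{itemize}
Let $\rho'/\rho=\xi/(2D)$. The form $\int(Df_y^2+Wf^2)\rho$ makes $H$ self--adjoint in $L^2(\rho\,dy)$. The resolvent is compact, because $\int\xi^2f^2\rho\le C\int(f_y^2+f^2)\rho$. We denote the eigenvalues, which are simple, by $\theta_1<\theta_2<\dots$, and the eigenfunctions by $e_j$.

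In the next lemma, the sources, the solution $f$, and $f_y$ are square integrable against all polynomial weights on bounded $s$--intervals. A \emph{quasi--polynomial} is a finite sum of terms $\ell^qs^j$ with coefficients depending only on $y$.

\begin{lemma}\label{lin}
(a) Let $f_s+Hf=g_0+\partial_yg_1$, with $\bar y^2g_0\prec\sigma$ and $\bar yg_1\prec\sigma$. Then
\[
f=\sum_{\theta_j<\sigma}c_jt^{-\theta_j}e_j+\tilde f,\qquad\tilde f\prec\sigma,\quad\bar y\tilde f_y\prec\sigma .
\]
(b) If $g$ is a quasi--polynomial, then $f_s+Hf=g$ has a quasi--polynomial solution with the same exponents $q$.

(c) Let $m\in\{2,3\}$. The potential $W=V/m$ is allowed, and its lowest eigenvalue $\theta_*$ exceeds $\varepsilon$.
\end{lemma}

The proof is in the Appendix. We put $\sigma_*=(\varepsilon+\theta_*)/2$ for $m=2,3$, and $\sigma_*=1/2$ for $m\ge4$. In both cases $\sigma_*>\varepsilon$.

The majority components are governed by $L\phi=\phi_s-\frac\xi2\phi_y-(D\phi)_{yy}$, understood in distributions on $\R$. From (\ref{S}) and by differentiation,
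\begin{equation}
L(X(s)S')=(X'+X/2)S',\qquad L\Phi_y=\partial_y(\Phi_s+H^0\Phi). \label{Lid}
\end{equation}

\subsection{Equations for the corrections}

The first approximation is $U_0\in\Theta+\cA^2$. Its first component is
\[
\zeta\ell\eta_a(z)+\chi^-\,(S+\zeta Jy/D_a)+\chi^+t^{-\varepsilon}(\mu-\zeta\lambda y^{-\delta}),
\]
and its second component is the mirror image. Fix $\nu\in(0,1/2)$ so small that the inner expansion of $E(U_0)$ has no exponent in $(0,\nu)$. If $m\ge2$, we also require
\[
\nu\le\delta,\qquad\eta_a=\lambda z^{-\delta}(1+O(z^{-\nu})),\qquad\gamma\nu\le\sigma_*-\varepsilon .
\]

We call $U\in\Theta+\cA^2$ \emph{admissible} if its inner expansion is $\ell\eta+O_*(\ell^{1+\nu})$, and its outer expansion on $y>0$ is
\[
\big(t^{-\varepsilon}(\mu+O_*(\ell^\nu)),\ |S|+O_*(\ell^{1+\nu})\big).
\]
For $m=1$, the first component is to have outer order $\infty$ there. The function $U_0$ is admissible. An \emph{$N$--approximation} is an admissible $U$ for which $E(U)$ has inner and outer orders $N/\gamma+1$. By Lemma \ref{size}, it satisfies $|E(U)|\le C_Mt^{-N}\jy^{-M}$.

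Corrections will be taken in the classes
\[
\cX(A,B)=\cA(A;B,B+d^+)\times\cA(A;B+d^-,B),
\]
whose parameters always satisfy
\begin{equation}
B\ge1+\nu,\qquad\nu\le d\le\delta+1,\qquad B+d\ge\delta+1+\nu . \label{par}
\end{equation}
Adding an element of $\cX(B,B)$ then preserves admissibility.

If $U$ and $U+\psi$ are admissible and $\psi=(\alpha,\beta)$, then
\[
E(U+\psi)-E(U)=(L_a\alpha,L_b\beta)+(K_a\alpha+K_b\beta)(1,1),
\]
where $K_{a,b}=t\int_0^1R_{a,b}(U+\vartheta\psi)\,d\vartheta$. The inner expansion of $K_{a,b}$ is $\ell^{-2}(R_{a,b}(\eta)+O_*(\ell^\nu))$. On $y>0$, the function $K_b$ has outer order $\delta+1$, and $K_a=V+O_*(\ell^\nu)$ if $m\ge2$. For $\psi\in\cX(A,B)$ this has three consequences.
\begin{enumerate}
\item[(O1)] The change of $E$ lies in $\cX(A-2,B)$.
\item[(O2)] Up to inner order $A-2+\nu$, the change is $\ell^{-2}\mathcal N\psi$, where in the variable $z$
\[
\mathcal NF=-(D_aF_a'',D_bF_b'')+(R_a(\eta)F_a+R_b(\eta)F_b)(1,1).
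\]
\item[(O3)] On $y>0$, the change of $E_b$ is $L_b\beta$ up to outer order $B+\nu$. If $\beta=0$ and $m\ge2$, the change of $E_a$ is $\alpha_s+H^+\alpha$ up to outer order $B+d+\nu$.
\end{enumerate}

\begin{proposition}\label{step}
Let $U$ be admissible with $E(U)\in\cX(B-1,B)$. Then there is $U'$ with $U'-U\in\cX(B,B)$ and $E(U')\in\cX(B-1+\nu,B+\nu)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the reactive scale.} Let $\ell^{p-2}s^j(f_a,f_b)$ be a term of the inner expansion of $E(U)$ with $B+1\le p<B+1+\nu$. By (\ref{match}), $f_a=O_*(z^{p-2-B-d})$ and $f_b=O_*(z^{p-2-B})$ at $+\infty$. We solve $\mathcal NF=-f$. The function $P=D_aF_a-D_bF_b$ must satisfy $P''=f_a-f_b$. Since $p-B\ge1$, two integrations give an inner profile
\begin{equation}
P=O_*(|z|^{p-B}). \label{P}
\end{equation}
What remains is the scalar equation
\[
-F_a''+QF_a=(R_b(\eta)P/D_b-f_a)/D_a ,
\]
which is equivalent to its mirror image for $F_b$. At $+\infty$ we have $R_b(\eta)=O(z^{-\delta-3})$. Lemma \ref{frob} therefore gives a solution $F_a=O_*(z^{p-B-d})$ near $+\infty$. If $m=1$, the source decreases rapidly, and so does any bounded solution near $+\infty$, because each $z^{-M}$ is a supersolution for large $z$.

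We solve for $F_b$ near $-\infty$ in the same way and join the two solutions with cutoffs. The remaining source has compact support. We remove it with the Green function of $-\partial_z^2+Q$, which exists because $Q>0$. This adds a term $O(z^{\lo})$ at $+\infty$, or a rapidly decreasing one if $m=1$. Such a term is harmless, since $\lo<-\delta\le p-B-d$.

Thus $\zeta\ell^ps^jF\in\cX(B+1,B)$. After adding all these corrections we have $E\in\cX(B-1+\nu,B)$, by (O1) and (O2).

\emph{Step 2: the majority components.} Let $f(y,s)$ collect the terms with $B\le q<B+\nu$ in the outer expansion of $E_a$ on $y<0$, and of $-E_b$ on $y>0$. The coefficients are $O_*(|y|^{B-1+\nu-q})$, hence integrable. Choose a quasi--polynomial $Y(s)$ such that $f+(Y'+Y/2)S'$ has integral zero. By Lemma \ref{lin}(b) we can solve
\[
\Phi_s+H^0\Phi=-\int_{-\infty}^y\big(f+(Y'+Y/2)S'\big).
\]
Then $\phi=\Phi_y+YS'$ satisfies $L\phi=-f$, and $D\phi$ is locally in $H^1$. Put
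\[
X=(D\phi)(0,s)/J,\qquad c=X'+X/2,\qquad\tilde\phi=\phi+XS'.
\]
By (\ref{Lid}), $L\tilde\phi=-f+cS'$. Since $D\tilde\phi$ vanishes at $0$, the function $\tilde\phi$ is locally in $H^1$. Hence $(D\tilde\phi)_{yy}$ is locally integrable, and $J_1(s)=(D\tilde\phi)_y(0,s)$ is well defined. By Lemma \ref{frob} and the equation, the coefficients of $\tilde\phi$ are outer profiles. The coefficient of $\ell^qs^j$ in $\tilde\phi-J_1y/D$ is $O_*(|y|^{B+1+\nu-q})$.

The equations $D_a\eta_a''=D_b\eta_b''=R(\eta)$ are scale invariant, so $\mathcal N$ annihilates $2\eta/(m+n-1)+z\eta'$. Let $Z$ be the multiple of this pair for which $D_aZ_a-D_bZ_b=z$. We add the correction
\[
J_1\ell\zeta Z(z)+(\chi^-,-\chi^+)\,(\tilde\phi-\zeta J_1y/D).
\]
The two terms lie in $\cX(B+1,B)$ and $\cX(B+1+\nu,B)$, respectively. Since $\mathcal NZ=0$, the residual stays in $\cX(B-1+\nu,B)$. Up to outer order $B+\nu$, the majority part of the correction is $\tilde\phi$ on the left and $-\tilde\phi$ on the right.

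For the corrected function $\hat U$, put $\hat E=E(\hat U)-c\,\partial_y\hat U$. Then $\hat E\in\cX(B-1+\nu,B)$, and by (O3) its majority components have outer order $B+\nu$.

\emph{Step 3: the minority components.} There is nothing to do if $m=1$. Otherwise let $g$ collect the outer terms of $\hat E_a$ on $y>0$ with $B+d\le q<B+d+\nu$. We solve $\alpha_s+H^+\alpha=-g$.

Near $0$, apply Lemma \ref{frob}, descending in the power of $s$. This gives a solution with coefficients $O_*(y^{B+1+\nu-q})$. Cut it off, and remove the remaining source, which vanishes near $0$, by Lemma \ref{lin}(b). The added coefficients are in $H^1$, so they are $O_*(y^{\hi})$ by Lemma \ref{frob}. As $B+1+\nu-q\le1<\hi$, we obtain $(\chi^+\alpha,0)\in\cX(B+1+\nu,B)$. We add this and its mirror image to $\hat U$. By (O1) and (O3), we now have $\hat E\in\cX(B-1+\nu,B+\nu)$.

\emph{Step 4: displacement of the front.} The residual of $\hat U(y-X(s),s)$ is exactly $\hat E(y-X(s),s)$. The exponents in $X$ are at least $B\ge1+\nu$, so $X\partial_y$ raises all orders by at least $\nu$. Let
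\[
U'=\sum_{i\le M}(-X\partial_y)^i\hat U/i!\,.
\]
Then $U'-U\in\cX(B,B)$. By Taylor's formula, $E(U')$ agrees with $\sum_{i\le M}(-X\partial_y)^i\hat E/i!$ up to orders that tend to infinity with $M$. For large $M$ this proves the claim. If $m=1$, the infinite outer order of $E_a(U')$ follows from admissibility.
\end{proof}

\begin{proposition}\label{exist}
An $N$--approximation exists for every $N$.
\end{proposition}

\begin{proof}
Take $B=1+\nu$ and $d=\delta$. The inner expansion of $U_0$ is $\ell\eta+O(\ell^2)$, and the equations for $\eta,\mu,S$ give $E(U_0)\in\cX(0,B)$. To apply Proposition \ref{step} we must remove the inner term $f(z)$ of order $\ell^0$. Step 1 with $p=2$ does this, provided (\ref{P}) can be achieved. Since $f_a-f_b=O_*(|z|^{-1-\nu})$, it suffices that $\int(f_a-f_b)\,dz=0$.

Let $\ell^2\Pi(z)$ be the second inner term of $D_aa-D_bb$, for $(a,b)=U_0$. Then
\[
f_a-f_b=-\big[\Pi'+\tfrac{\xi_0}2(\eta_a-\eta_b)\big]'.
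\]
At $\pm\infty$ we have $\eta_a-\eta_b=S'(0^\pm)z+o(1)$. We also have $\Pi'=(DS)''(0^\pm)z+o(1)$, and $(DS)''(0^\pm)=-\frac{\xi_0}2S'(0^\pm)$. So the bracket vanishes at both ends, as required. Now iterate Proposition \ref{step}.
\end{proof}

\subsection{The free constants}

\begin{proposition}\label{modes}
Let $U$ be an $N$--approximation, $c\in\R$, and $1/2\le\theta\le N-2$.

(a) Let $H^+e=\theta e$ with $\theta\ge\sigma_*$. There is an $N$--approximation $U+\psi$ with
\[
\psi\prec\theta,\qquad\psi^\flat-ct^{-\theta}e\,1_{y>0}\prec\theta+\gamma\nu .
\]

(b) Let $\phi=ct^{-\theta}e'$ with $H^0e=\theta e$, or let $\theta=1/2$ and $\phi=ct^{-1/2}S'$. There is an $N$--approximation $U+\psi$, $\psi=(\alpha,\beta)$, with
\[
\psi^\flat\prec\theta+\gamma\nu,\qquad\alpha-\beta-\phi\prec\theta+\gamma\nu .
\]
In both cases $\psi$ has inner and outer orders $\theta/\gamma$.
\end{proposition}

\begin{proof}
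Put $B=\theta/\gamma\ge3/2$. For (a) take $d^+=\nu$ and $d^-=\delta^-+1$, so that (\ref{par}) holds. The eigenfunction is an outer profile and is $O(y^{\hi})$. As $B\ge\delta+1+\nu$, the function $U+(c\chi^+t^{-\theta}e,0)$ is admissible. Its residual lies in $\cX(B-1,B)$, because $K_a=V+O_*(\ell^\nu)$. Iterating Proposition \ref{step} adds only elements of $\cX(B,B)$.

For (b) take $d=\delta+1$. By (\ref{Lid}), $L\phi=0$. Carry out Steps 2--4 with this $\phi$ and $f=0$. Up to outer order $B+\nu$, this changes $a-b$ by $\tilde\phi-XS'=\phi$. Then iterate Proposition \ref{step}, starting at $B+\nu$.

Finally, suppose a function has inner order $B$ and, on one side, outer order $B+\nu$. By Lemma \ref{size} it is bounded there by $Cs^K\ell^{B+\nu}|y|^{-\nu}\jy^{-M}$. Since $\nu<1/2$, it is $\prec\theta+\gamma\nu$. This gives the stated bounds.
\end{proof}

\section{The Reaction Front}

Put $\nu_0=\gamma\nu/3$ and $\bar y=\min\{y,1\}$. For an admissible $U=(\hat a,\hat b)$, Lemma \ref{size} gives
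\begin{align}
\hat a&=\ell\eta_a\,(1+O(t^{-\nu_0})),&\hat b&=\ell\eta_b\,(1+O(t^{-\nu_0})),&&0\le y\le\ell^{1/2},\label{near}\\
\hat a&=t^{-\varepsilon}(\mu+O(t^{-\nu_0}\bar y^{-\delta})),&\hat b&=|S|\,(1+O(t^{-\nu_0})),&&y\ge\ell^{1/2}.\label{far}
\end{align}
The statements on $\hat a$ are for $m\ge2$. The function $U$ in Theorem \ref{main} will be admissible. Multiplying expansions, and using (\ref{near}) and (\ref{far}), we obtain the following.

\begin{corollary}
The front $R(a,b)$ is approximated uniformly, to any order, by elements of $\cA$. Its inner expansion begins with $t^{\gamma-1}R(\eta(z))$. If $m=1$, its outer expansion on $y>0$ vanishes. If $m\ge2$, then uniformly for bounded $y>0$,
\[
R(a,b)=t^{\gamma-1}R(\eta(z))\Big(\frac{y^\delta\mu(y)}\lambda\Big)^m\Big(\frac{D_b|S(y)|}{Jy}\Big)^n(1+o(1)).
\]
\end{corollary}

The last formula has the product form that was proposed in \cite{CKD} for $D_a=D_b$.

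\section{The Equation for $\psi$}

Let $U=(\hat a,\hat b)$ be an $N$--approximation with $N\ge4$. From now on $(a,b)$ is the solution and $\psi=(\alpha,\beta)=(a,b)-U$. Then
\begin{equation}
L_a\alpha+K_a\alpha+K_b\beta=-E_a(U),\qquad L_b\beta+K_a\alpha+K_b\beta=-E_b(U), \label{psi}
\end{equation}
where on $y>0$ we now choose
\[
K_a=kt\,\hat b^n\,\frac{a^m-\hat a^m}{a-\hat a},\qquad K_b=kt\,a^m\,\frac{b^n-\hat b^n}{b-\hat b}.
\]
On this side $\hat b>0$, so $0\le K_b\le Cta^m$. If $m=1$, then $K_a>0$.

Let $m\ge2$. Where $\hat a\ge0$ we have $K_a\ge kt\hat b^n\hat a^{m-1}$. Where $\hat a<0$, (\ref{near}) and (\ref{far}) force $y\ge1$ and $\mu+t^\varepsilon|\hat a|=O(t^{-\nu_0})$. At such points $K_a\ge-mkt\hat b^n|\hat a|^{m-1}$. Hence
\begin{equation}
K_a\ge V/m-Ct^{-\nu_0}\bar y^{-2}\qquad\text{for }y\ge\ell^{1/2}. \label{Ka}
\end{equation}
The same argument shows that, for all $m$ and $n$, we have $K_a,K_b\ge-Ct^{-\nu_0}$ on the whole line.

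\subsection{The contribution of the reaction zone}

\begin{lemma}\label{strip}
We have $\psi\prec1/2$ and $\|\psi\|_{L^1(dy)}=O(t^{-1/2})$. There is $c_0\in(0,1)$, depending only on $D_a,D_b$, such that for $\sigma\le N$ and $\varkappa>0$,
\[
\psi\prec\sigma\quad\Longrightarrow\quad\psi\,1_{|y|\le2t^{-\varkappa}}\prec\sigma+c_0\varkappa .
\]
\end{lemma}

\begin{proof}
Let $\Psi=|\alpha|+|\beta|$. Apply Kato's inequality to both equations (\ref{psi}) and add. The positive parts of $K_a$ and $K_b$ cancel, and we get
\begin{equation}
\Psi_s-\tfrac\xi2\Psi_y\le(D_a|\alpha|+D_b|\beta|)_{yy}+Ct^{-\nu_0}\Psi+C|E(U)|. \label{kato}
\end{equation}
The moments $I_j=\int\xi^{2j}\Psi\,dy$ therefore satisfy
\[
I_j'\le-(j+\tfrac12-Ct^{-\nu_0})I_j+C_jI_{j-1}+C_jt^{-N},\qquad I_{-1}=0 .
\]
So they are all $O(t^{-1/2})$.

Next use the variables $x/\sqrt T$ and $t/T\in[1,e^2]$, in which the drift disappears. Put $\bar D=(D_a+D_b)/2$, and write $D_a|\alpha|+D_b|\beta|=\bar D\Psi+g$, where $|g|\le\frac12|D_a-D_b|\Psi$. The operator $\mathcal T=\partial_x^2(\partial_t-\bar D\partial_x^2)^{-1}$ has norm at most $1/\bar D$ on $L^2$. By maximal regularity it is bounded on $L^p$ for $1<p<\infty$. The Riesz--Thorin theorem then gives $p\in(2,3)$ with $\frac12|D_a-D_b|\,\|\mathcal T\|_p<1$.

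We bound $\Psi$ by Duhamel's formula and absorb the term $\mathcal Tg$. For $p<3$ the heat kernel lies in $L^p$ of a bounded time strip, so the other terms are controlled by $L^1$ norms. Thus, for every $s_1\in[s-1,s]$,
\[
\|\Psi\|_{L^p(\R\times[s,s+1])}\le C\,(I_0(s_1)+e^{-Ns}).
\]
Interpolation with the moments gives $\psi\prec1/2$. If $\psi\prec\sigma$, averaging over $s_1$ bounds the left side by $Ce^{-\sigma's}$ for all $\sigma'<\sigma$. H\"older's inequality on the strip now gives the claim, with $c_0=1/2-1/p$.
\end{proof}

\subsection{The minority density}

\begin{lemma}\label{point}
Let $0<\varkappa<\gamma/8$ and $h=t^{-\varkappa}$. On $y\ge h/2$ we have $a\le Ct^{-\varepsilon}h^{-\delta}$ if $m\ge2$, and $a=O(t^{-M})$ for all $M$ if $m=1$.
\end{lemma}

\begin{proof}
We first bound $b$ from below. Put $h_0=t^{-\gamma/8}$ and $T=th_0^4$. By Lemmas \ref{size} and \ref{strip}, $(a,b)$ differs from $(\max\{S,0\},\max\{-S,0\})$ by $O(h_0^4)$ in $L^1(dy)$. A heat flow from time $t-T$ to time $t$ acts on the scale $h_0^2$ in $y$. It turns this error into a uniform error $O(h_0^2)$, and it changes the Lipschitz profiles by $O(h_0^2)$. Since $a$ is a subsolution of the heat equation, it follows that $a\le Ch_0^2$ on $y\ge0$.

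The difference $u=a-b$ solves $u_t-D_bu_{xx}=(D_a-D_b)a_{xx}$. Hence
\[
u(t)=S+O(h_0^2)+(D_a-D_b)\int_0^T\partial_x^2e^{t'D_b\partial_x^2}a(t-t')\,dt' .
\]
The integrand is bounded, because $a_{xx}$ is. For $y\ge h_0$ it is also $O(h_0^2/t')$, since the region to the left of the front contributes only $O(e^{-c/h_0^2}/t')$. So the integral is $O(h_0^2\log t)$, and $b\ge-u\ge c\bar y$ on $y\ge h_0$.

Now take a point $(x_1,t_1)$ with $y\ge h/2$, and freeze $h$ at time $t_1$. Put $l=h\sqrt{t_1}/8$ and $x'=x-x_1$. In the cylinder $|x'|<l$, $t_1-l^2<t\le t_1$, we have $a_t\le D_aa_{xx}-ch^na^m$. For $m\ge2$ we compare $a$ with the Keller--Osserman type supersolution
\[
Ch^{-n\varepsilon}\big[(t-t_1+l^2)^{-\varepsilon}+(l-x')^{-2\varepsilon}+(l+x')^{-2\varepsilon}\big].
\]
For $m=1$ we use $C[e^{-ch^n(t-t_1+l^2)}+\cosh(qx')/\cosh(ql)]$ with $q^2=ch^n/D_a$. Evaluation at $(x_1,t_1)$ proves the lemma.
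\end{proof}

We now fix $\varkappa\le\nu_0$, with $0<\varkappa<\gamma/8$, so small that Lemma \ref{point} gives
\begin{equation}
0\le K_b\le Cta^m\le Ct^{-\nu_0}\qquad\text{for }y\ge h/2. \label{Kb}
\end{equation}
This is possible because $\varepsilon>\nu_0$. We put $\nu_1=c_0\varkappa$. This number does not depend on $N$ or $U$.

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{gain}
Let $1/2\le\sigma\le N-3$. If $(a,b)-U\prec\sigma$ for an $N$--approximation $U$, then $(a,b)-U'\prec\sigma+\nu_1$ for some $N$--approximation $U'$.
\end{proposition}

\begin{proof}
\emph{The minority components.} Let $\omega_h=\omega(y/h)$ and $f=\omega_h\alpha$. By Lemma \ref{strip}, $\alpha-f\prec\sigma+\nu_1$ on $y>0$. From (\ref{psi}) we get $L_af+K_af=g_0+\partial_yg_1$, where
\begin{align*}
g_0&=(\partial_s\omega_h+D_a\partial_y^2\omega_h-\tfrac\xi2\partial_y\omega_h)\alpha-\omega_h(K_b\beta+E_a),\\
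g_1&=-2D_a(\partial_y\omega_h)\alpha .
\end{align*}
The derivatives of $\omega_h$ are supported in $h\le y\le2h$. Therefore Lemma \ref{strip} and (\ref{Kb}) give $\bar y^2g_0\prec\sigma+\nu_1$ and $\bar yg_1\prec\sigma+\nu_1$. By Kato's inequality, $|f|$ is a subsolution of the same equation, with sources obeying the same bounds. Note also that an error $O(t^{-\nu_0}\bar y^{-2})$ in $K_a$ can be moved into $g_0$. There are three cases.

(i) $m=1$. For any fixed $\Lambda$ and large $t$, we have $K_a\ge cth^n\ge\Lambda\bar y^{-2}$ on $y\ge h$. So $|f|$ lies below a solution of the equation in Lemma \ref{lin}(a) with $W=\Lambda\bar y^{-2}$. All eigenvalues of this operator are at least $\Lambda$. Taking $\Lambda$ large gives $f\prec\sigma+\nu_1$.

(ii) $m\in\{2,3\}$ and $\sigma<\sigma_*$. By (\ref{Ka}) the same comparison applies with $W=V/m$. Since $\theta_*-\sigma_*=\sigma_*-\varepsilon>\nu_1$, we again get $f\prec\sigma+\nu_1$.

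(iii) $m\ge2$ and $\sigma\ge\sigma_*$. On $y\ge h/2$ we have $L_a|\alpha|\le C(|\psi|+|E_a|)$. We apply the local maximum estimate for subsolutions of the heat equation, on cylinders of width comparable to $h$. In one dimension this estimate allows sources in $L^2$. It gives $|\alpha|\le Ch^{-3/2}t^{-\sigma'}$ on $y\ge h$, for every $\sigma'<\sigma$. As $\sigma\ge\varepsilon+3\nu_0$ and $\varkappa\le\nu_0$, we find $\alpha=O(t^{-\varepsilon-\nu_0})$ there. By (\ref{far}), $K_a=V+O(t^{-\nu_0}\bar y^{-2})$ on the support of $f$.

Lemma \ref{lin}(a) for $H^+$ now yields
\[
f-\sum_{\sigma\le\theta_j<\sigma+\nu_1}c_jt^{-\theta_j}e_j\prec\sigma+\nu_1 .
\]
Lower modes are absent because $f\prec\sigma$. We insert the modes in this sum into $U$ by Proposition \ref{modes}(a).

We do the same on the left. For the new $\psi$ we then have $\psi\prec\sigma$ and $\psi^\flat\prec\sigma+\nu_1$.

\emph{The majority components.} Let $\phi=\alpha-\beta$. We have $D_a\alpha-D_b\beta=D\phi+(D_a-D_b)\psi^\flat$. Subtracting the two equations (\ref{psi}) therefore gives
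\[
L\phi=(D_a-D_b)\psi^\flat_{yy}-E_a+E_b .
\]
Write $\phi=Y(s)S'+\Phi_y$, with $\Phi$ rapidly decreasing. Integration over $y$ gives $Y'+Y/2=O(t^{-N})$, so $Y=ct^{-1/2}+O(t^{-N})$. By (\ref{Lid}),
\[
\Phi_s+H^0\Phi=(D_a-D_b)\partial_y\psi^\flat+g,\qquad g\prec N .
\]
Lemma \ref{lin}(a) for $H^0$ gives
\[
\phi-ct^{-1/2}S'-\sum_{\theta_j<\sigma+\nu_1}c_jt^{-\theta_j}e_j'\prec\sigma+\nu_1 .
\]
The functions $S'$ and $e_j'$ are linearly independent, so terms with exponent below $\sigma$ are absent. We insert the others by Proposition \ref{modes}(b). Then both $\psi^\flat$ and $\alpha-\beta$ are $\prec\sigma+\nu_1$, and hence so is $\psi$.
\end{proof}

Start from the approximation of Proposition \ref{exist}, which does not depend on the initial conditions. Lemma \ref{strip} gives $\psi\prec1/2$. Finitely many applications of Proposition \ref{gain} give $\psi\prec N-3$. The solution and $U$ are bounded and uniformly Lipschitz in $(x,t)$. Therefore
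\[
\sup_x|\psi(x,t)|^4\le C\int_t^{2t}\!\!\int_\R|\psi|^2\,dx\,dt'\le Ct^{3/2-2(N-4)} .
\]
Since $N$ is arbitrary, this proves (\ref{bound}).

The leading terms are as stated because $U$ is admissible. The solution entered the construction only through the coefficients of the inserted modes. Each mode is inserted at most once, since the intervals $[\sigma,\sigma+\nu_1)$ are disjoint. By Proposition \ref{modes}, no insertion affects a term $t^{-\sigma}s^j$ with $\sigma<1/2$. Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{sharp}}\label{ssym}

By Theorem \ref{main}, matching and Lemma \ref{size} apply to the solution, up to errors $O(t^{-N})$. Put $B_*=\sigma_n/\gamma=\min\{5,2\delta+2\}\in(4,5]$. For all $n\geq2$ we have
\[
(n-1)^2\big(n\delta(\delta+1)-20\big)=n(2n^2-15n+42)-20>0 .
\]
Hence $\hi>5$ and $\lo<-4$. Moreover the lowest eigenvalue $\theta_1$ of $H^+$ exceeds $1$. Indeed $V>0$, and without potential the Dirichlet ground state $ye^{-y^2/4}$ has eigenvalue $1$. We shall use two uniqueness statements.
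\begin{enumerate}
\item[(U1)] If $F''=QF$ and $F=o(|z|^{\hi})$ at both ends, then $F=0$. Indeed $F$ decays by Lemma \ref{frob}, and $Q>0$.
\item[(U2)] Let $G$ be an outer profile on $y>0$ which solves the differential equation $H^+G=\theta G$ with $\theta\le1$. If $G=O_*(y^{-4})$, then $G=0$. Indeed $G=O(y^{\hi})$ by Lemma \ref{frob}, so Lemma \ref{lin}(a) applies to $t^{-\theta}G$.
\end{enumerate}

\paragraph{The first terms.} Assume the hypotheses of (a). The function $u+\mu_1(y)$ solves the heat equation with rapidly decreasing data of integral zero. It is therefore $O(t^{-1}\min\{|y|,1\}+t^{-3/2})$. This is $O(1/t)$ everywhere, and $O(\ell^6)$ for bounded $z$.

Order the terms $\ell^ps^j$ by decreasing size. Suppose the inner expansion of $v$ has a term with $p\le5$ other than $\ell v_1$, $\ell^3v_3$, $\ell^5v_5$, and take the first one. In the equation
\[
v_{zz}=\ell^2(v_s-\tfrac y2v_y)+\ell^{1-2n}(v^2-u^2)^n ,
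\]
the preceding terms generate, up to this order, only odd powers of $\ell$ without logarithms. So the coefficient $F$ of this term solves $F''=QF$. Since $v=2a-u=2b+u$, (\ref{match}) gives $F=O_*(|z|^{p-1-\delta})$ at both ends. This contradicts (U1). By (U1) again, $v_3$ and $v_5$ are even and independent of the initial conditions.

Now let $x>0$ and $w=2a=v+u$. Write $\mu_1=\kappa_1y+\kappa_3y^3+\kappa_5y^5+\dots$. The inner terms of $w$ up to order $5$ are $\ell^pw_p$, where $w_p=v_p-\kappa_pz^p$ and $p=1,3,5$. The equation for $w$ is
\[
w_s-\tfrac y2w_y-w_{yy}+t\,(w(w-2u))^n=0 .
\]
Its outer expansion begins with $\ell^{\delta+1}G_{\delta+1}$, where $G_{\delta+1}=\mu_2:=2\mu$. This term generates a source of order $2\delta+2$, which leads to
\begin{equation}
(H^+-2\varepsilon)G_{2\delta+2}=-n(2\mu_1\mu_2)^{n-1}\mu_2^2 . \label{G2}
\end{equation}
A first further term $\ell^qs^jG$ with $q\le B_*$ would satisfy $H^+G=\gamma qG$, $\gamma q\le1$ and $G=O_*(y^{1-q})$. This contradicts (U2). So the outer terms up to order $B_*$ are $\ell^qG_q$, $q\in\mathcal Q$. Here $\mathcal Q=\{\delta+1\}$ for $n\le6$, and $\mathcal Q=\{\delta+1,2\delta+2\}$ for $n\ge7$.

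By matching, there are constants $c_{p,q}$ and $\vartheta>0$ such that
\begin{equation}
w_p=\sum_{q\in\mathcal Q}c_{p,q}z^{p-q}+O(z^{p-B_*-\vartheta}),\qquad G_q=\sum_{p=1,3,5}c_{p,q}y^{p-q}+O(y^{5-q+\vartheta}). \label{cpq}
\end{equation}
No logarithms occur in these sums. Indeed $\log z=\log y+\gamma s$, so a logarithm in one expansion would produce a power of $s$ in the other. We define
\[
\varphi_1=w_1-c_{1,\delta+1}z^{-\delta},\qquad\varphi_2=w_3-c_{3,\delta+1}z^{2-\delta},
\]
and we extend (\ref{vinf}) to $x=0$ by continuity. The functions $w_1$, $\mu_2$ and $w_3$ solve the boundary value problems for the functions called $\eta$, $\mu_2$ and $h$ in \cite[Section 3]{BSW}. In particular $w_1'(0)=-\kappa_1$ and $w_3'(0)=0$, because $v_1$ and $v_3$ are even. For $n\geq4$ these problems are uniquely solvable \cite[Propositions 4--6]{BSW}, so $v_\infty$ is the function considered there.

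\paragraph{The upper bound.} For $z\le2$ and for $y\ge1$, the inner and outer expansions together with (\ref{cpq}) give $v-v_\infty=O(\ell^{B_*})$. Here we use $\delta\le4$. In the remaining region, put
\[
\Gamma=\sum_p\ell^pw_p+\sum_q\ell^qG_q-\sum_{p,q}c_{p,q}y^pz^{-q}.
\]
By (\ref{cpq}), $\zeta\chi^+(w-\Gamma)$ has an inner order above $5$ and an outer order above $B_*$. It is thus $o(\ell^{B_*})$ by Lemma \ref{size}. Moreover
\[
\Gamma-(v_\infty-\mu_1)=\ell^5\Big(w_5-\sum_qc_{5,q}z^{5-q}\Big)+\sum_{q\ne\delta+1}\ell^q\big(G_q-c_{1,q}y^{1-q}-c_{3,q}y^{3-q}\big).
\]
Both parts are $O(\ell^{B_*}y^{5-B_*})$. The half--line $x<0$ is treated in the same way.

\paragraph{The lower bound.} For fixed $z\ne0$,
\[
\ell^{-5}(v-v_\infty)\to v_5(z)-\kappa_5|z|^5-c_{5,\delta+1}|z|^{4-\delta}.
\]
The limit is not identically zero, because $v_5$ is smooth at $0$, $\kappa_5\ne0$, and $4-\delta<5$. This settles $n\le7$. For $n\ge7$ and fixed $y>0$, with $q=2\delta+2$,
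\[
t^{2\varepsilon}(v-v_\infty)\to G_q(y)-c_{1,q}y^{1-q}-c_{3,q}y^{3-q}.
\]
If this limit vanished identically, the rapid decay of $G_q$ would force $G_q=0$, contrary to (\ref{G2}). This proves (a).

\paragraph{Integrable perturbations.} Let $(\tilde a,\tilde b)$ be the solution with step initial condition. As in (\ref{kato}), now with nonnegative coefficients, $|a-\tilde a|+|b-\tilde b|$ is an integrable subsolution of the heat equation. It is therefore $O(t^{-1/2})$. Since $\sigma_n<1/2$ for $n\ge5$, part (b) follows from (a).

\paragraph{The difference of two solutions.} In (c), the function $\Delta=v-\tilde v$ is positive for $t>\tau$ and solves $L_a\Delta+K\Delta=0$. The inner and outer expansions of $K$ begin with $\ell^{-2}Q$ and $V(|y|)$. Harnack's inequality on $1\le y\le2$ shows that $\Delta$ does not decay faster than every power of $t$. So the outer expansion of $\Delta$ has a least exponent $B$.

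Let $A\le\infty$ be the least inner exponent. If $A$ is finite, the leading inner coefficient solves $F''=QF$ and is $O_*(|z|^{A-B})$. Hence $A\ge B+\hi$ by (U1). The outer terms with exponent $B$ are therefore $O_*(|y|^{\hi})$ at $0$, and their sum solves $f_s+H^\pm f=0$. By Lemma \ref{lin}(a), on each side this sum is an eigenmode or zero. Being nonnegative, it equals $c^\pm t^{-\theta_1}e_1(|y|)$, with $c^\pm$ not both zero. Subtract these terms, multiplied by $\chi^\pm$, from $\Delta$. By Lemma \ref{size} the rest is $o(t^{-\theta_1})$ uniformly. This proves (c).

\section{Appendix}

\subsection{Proof of Propositions \ref{peta} and \ref{pmu}}

\subsubsection{Existence of the function $\eta$}

The function $f=D_a\eta_a$ must solve $f''=k'f^m(f+Jz)^n$, where $k'=kD_a^{-m}D_b^{-n}$. The function $f_0=\max\{0,-Jz\}$ is a subsolution, and the right side increases with $f$ for $f\ge f_0$. For large $C$, the function
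\[
f_0+C(1+|z|)^{-\delta^\pm},\qquad\pm z\ge0,
\]
is a supersolution with a concave corner at $0$. If $\delta^\pm=\infty$, any positive exponent may be used. Hence there is a solution between the two. It is unique by the maximum principle. Neither $f$ nor $f+Jz$ can vanish, by uniqueness for the initial value problem.

For $m=1$ the supersolutions give rapid decay, and the equation gives the same for all derivatives. For $m\ge2$ and small $c$, the function $cz^{-\delta}$ is a subsolution on $z\ge1$. So $z^\delta\eta_a$ lies between positive constants there.

\subsubsection{Existence of the function $\mu$}

For $\bar\mu=Cy^{-\delta}e^{-\xi^2/(6D_a)}$ we have
\[
D_a\bar\mu''+\tfrac\xi2\bar\mu'+\varepsilon\bar\mu=\bar\mu\big(-\xi^2/(18D_a)+O(1+y^{-2})\big).
\]
This is negative for large $y$. For bounded $y$ we have $|S|^n\bar\mu^{m-1}\ge cC^{m-1}y^{-2}$. So $\bar\mu$ is a supersolution if $C$ is large. For small $c$ and $y_1$, the function $c\max\{y^{-\delta}-y_1^{-\delta},0\}$ is a subsolution below $\bar\mu$. There is a solution $\mu$ between them. It is positive, it decreases rapidly with all derivatives, and $y^\delta\mu$ lies between positive constants near $0$.

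\subsubsection{Asymptotic behavior of $\eta$ and $\mu$}

Let $m\ge2$. We treat both functions together. Put either $g=z^\delta\eta_a/\lambda$, $\partial=z\partial_z$ and $r=1/z$, or $g=y^\delta\mu/\lambda$, $\partial=y\partial_y$ and $r=y$. In both cases
\begin{equation}
\partial^2g-(2\delta+1)\partial g=\delta(\delta+1)(g^m-g)+\mathcal E . \label{g}
\end{equation}
Here $\mathcal E$ is a polynomial in $g$ and $\partial g$, linear in $\partial g$, whose coefficients have expansions at $r=0$ and are $O(r)$.

We know that $\log g$ is bounded, and by (\ref{g}) so is $\partial g$. Thus $f=\log g$ solves an equation $\partial^2f+b_1\partial f-b_2f=O(r)$, with $b_1$ bounded and $b_2\ge c>0$. The maximum principle gives $f=O(r^\vartheta)$ for some $\vartheta\in(0,1)$, and the same bound follows for $\partial g$.

Now write (\ref{g}) as an equation for $g-1$, with left side
\[
\big(\partial^2-(2\delta+1)\partial-(m-1)\delta(\delta+1)\big)(g-1).
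\]
The right side consists of $\mathcal E$ and terms at least quadratic in $g-1$. Suppose $g$ and $\partial g$ are expanded up to $O(r^q)$. Then the right side is expanded up to $O(r^{q+\vartheta})$, and solving the constant coefficient equation expands $g$ and $\partial g$ up to $O(r^{q+\vartheta/2})$. By induction $g$ has an expansion, and the equation controls its higher derivatives.

The characteristic roots are $\lo+\delta<0$ and $\hi+\delta>2$. In the case of $\mu$, the first correction therefore comes from $\mathcal E$ and is a multiple of $y$.

\subsection{Proof of Lemma \ref{lin}}

Let $D_1=\max\{D_a,D_b\}$, and define a weight $\Omega=\bar y^2\Omega_M$ by
\[
\Omega_M'/\Omega_M=\mathrm{sgn}(\xi)\min\{|\xi|/(4D_1),\,M/|\xi|\}.
\]
Thus $\Omega_M$ is comparable to $\jy^M$. Integration by parts and Young's inequality give
\[
\int(Hf)f\,\Omega\ge\int\Big[\frac D2f_y^2+\Big(W+\frac{\xi\Omega'}{4\Omega}-\frac D2\Big(\frac{\Omega'}\Omega\Big)^2\Big)f^2\Big]\Omega .
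\]
Where $\bar y=1$, the coefficient of $f^2$ is at least $\frac18\min\{\xi^2/(4D_1),M\}$. On the half--line, for $0<y<1$, it is at least $D/(2y^2)-C$, with $C$ independent of $M$. Given $\sigma$, we can therefore choose a bounded, compactly supported function $\Lambda(y)\ge0$ such that, for all large $M$,
\begin{equation}
\int\big((H+\Lambda)f\big)f\,\Omega\ge\int\big[\sigma f^2+c\,(f_y^2+f^2/\bar y^2)\big]\Omega . \label{coer}
\end{equation}
The same holds with $\Omega_M$ in place of $\Omega$. This estimate also gives existence and uniqueness in the weighted spaces, by exhaustion with bounded intervals.

(a) Split $f=f_1+f_2$, where
\[
\partial_sf_1+(H+\Lambda)f_1=g_0+\partial_yg_1,\qquad\partial_sf_2+Hf_2=\Lambda f_1,
\]
and $f_2$ vanishes initially. Since $|\Omega'/\Omega|\le C/\bar y$, estimate (\ref{coer}) yields
\[
\Big(\frac d{ds}+2\sigma\Big)\int f_1^2\,\Omega+c\int\Big((\partial_yf_1)^2+\frac{f_1^2}{\bar y^2}\Big)\Omega\le C\int(\bar y^2g_0^2+g_1^2)\,\Omega .
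\]
Hence $f_1\prec\sigma$ and $\bar y\,\partial_yf_1\prec\sigma$. The source $\Lambda f_1$ has compact support, so it decays at the same rate in $L^2(\rho\,dy)$.

Expand $f_2$ in eigenfunctions. For $\theta_j<\sigma$ the coefficient is $c_je^{-\theta_js}+O(e^{-\sigma's})$, for all $\sigma'<\sigma$. By the energy inequality in $L^2(\rho\,dy)$, the remaining part and its $y$--derivative are $\prec\sigma$.

(b) Use the same splitting, with $\sigma$ larger than all the rates $\gamma q$ in $g$. By (\ref{coer}) with the weight $\Omega_M$, each operator $H+\Lambda-\gamma q$ is invertible. This gives a quasi--polynomial $f_1$, by descending induction on the power of $s$. The spectral theorem then gives a quasi--polynomial $f_2$. Its degree in $s$ may be larger by one when $\gamma q$ is an eigenvalue.

(c) For $m\le3$ we have $\delta\ge3/2$, so $y^2V/m\to D_a\delta(\delta+1)>3D_a$. Let $e>0$ be the ground state. By Lemma \ref{frob}, $e=cy^{\delta+1}(1+o(1))$ at $0$, with $c>0$. The function $\mu$ solves the same differential equation as $e$, with $\varepsilon$ in place of $\theta_*$. So $\mathcal W=\rho D_a(e'\mu-e\mu')$ satisfies
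\[
\mathcal W'=(\varepsilon-\theta_*)\rho e\mu,\qquad\mathcal W(0^+)=\rho(0)D_ac\lambda(2\delta+1)>0 .
\]
By the Gaussian bound in Proposition \ref{pmu}, $\mu$ and $\mu'$ belong to $L^2(\rho\,dy)$ near infinity. Hence $\mathcal W$ is integrable there. It cannot be nondecreasing, and so $\theta_*>\varepsilon$.

\end{document}
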